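\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ass}{\mathscr{A}}
\newcommand{\Cyc}{\mathscr{C}}
\newcommand{\Ord}{\mathscr{O}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\HT}{\widehat{\mathbf{T}}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Pa}{\tilde P}
\DeclareMathOperator{\Comp}{Comp}

\begin{document}

\title{A short construction of $P$-associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

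\begin{abstract}
We give a short proof of Galashin's theorem that the pipings of a finite
connected poset $P$ label the faces of a simple polytope, the
$P$-associahedron. The proof consists of two elementary lemmas and one
application of linear programming duality. The same lemmas yield an explicit
homeomorphism between this polytope and the compactified space of
order-preserving maps $P\to\R$. Both arguments extend to affine poset
cyclohedra.
\end{abstract}

\maketitle

\section{Introduction}

Galashin~\cite{Gal} attached to every finite connected poset a polytope
related both to order polytopes~\cite{Sta} and to graph
associahedra~\cite{CD}. Chains give the associahedron, and claws give the
permutohedron. Further proofs that these polytopes exist were found by
Sack~\cite{Sack} and by Mantovani, Padrol, and Pilaud~\cite{MPP}.

The purpose of this note is to give a simpler proof. We state the existence
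theorem in Section~\ref{sec:intro-ass} and prove it in
Section~\ref{sec:ass}. Sections~\ref{sec:intro-comp}
and~\ref{sec:intro-aff} state the companion results of~\cite{Gal} on
compactifications and affine posets. We reprove them in
Sections~\ref{sec:comp} and~\ref{sec:aff}, on which the main proof does not
depend.

\subsection{$P$-associahedra}\label{sec:intro-ass}
Throughout, $(P,\preceq)$ is a finite poset with $|P|\geq2$ whose Hasse
diagram is connected. We write $E$ for the edge set of that diagram, and
$E(\tau)$ for the set of edges with both ends in $\tau\subseteq P$.

\begin{definition}
A \emph{pipe} is a set $\tau\subseteq P$ with $|\tau|\geq 2$ that induces a
connected subgraph of the Hasse diagram and is \emph{convex}: it contains
every element lying between two of its elements. For disjoint sets
$\sigma,\tau\subseteq P$, draw an \emph{arrow} $\sigma\to\tau$ if $i\prec j$
for some $i\in\sigma$ and $j\in\tau$. A \emph{piping} is a set of pipes that
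are pairwise nested or disjoint, and among which the arrows form no directed
cycle. Pipes other than $P$, and pipings not containing $P$, are called
\emph{proper}.
\end{definition}

Singletons count as pipes in~\cite{Gal}, but never as proper ones, so we omit
them. The proper pipings form a simplicial complex $\Kc_\Ass(P)$.

Let $V:=\R^P/\R(1,\dots,1)$. For an edge $e=(i,j)$ with $i\prec j$ and a set
$F\subseteq E$, put
\[
 \ell_e(x):=x_j-x_i,\qquad \alpha_F:=\sum_{e\in F}\ell_e,\qquad
 h_F:=2^{|F|}-1 .
\]
We identify a pipe $\tau$ with its edge set, so that
$\alpha_\tau=\alpha_{E(\tau)}$ and $h_\tau=2^{|E(\tau)|}-1$. Define
\[
 \Ass(P):=\{x\in V\mid \alpha_P(x)=h_P,\text{ and }
 \alpha_\tau(x)\geq h_\tau\text{ for all proper pipes }\tau\}.
\]

\begin{theorem}[$P$-associahedron; cf.~{\cite[Theorem~1.2]{Gal}}]
\label{thm:main}
The set $\Ass(P)$ is a polytope of dimension $|P|-2$. Its polar dual is
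simplicial, with boundary complex isomorphic to $\Kc_\Ass(P)$.
\end{theorem}

The relative interior of the face labeled by a proper piping $\T$ consists of
the points at which exactly the inequalities indexed by $\T$ are equalities.

\begin{example}
Let $P$ be the diamond $0\prec a,b\prec1$. In the coordinates $p=x_a-x_0$ and
$q=x_b-x_0$, the polytope $\Ass(P)$ is the hexagon given by
$1\leq p,q\leq 13/2$ and $3\leq p+q\leq 12$.
\end{example}

\begin{remark}
The proof in~\cite{Gal} performs a sequence of stellar subdivisions on the
dual order polytope and describes the face poset after each of them.
Sack~\cite{Sack} uses the forms $\alpha_\tau$ of~\cite{Gal} with right-hand
sides $|P|^{2|\tau|}$. He excludes non-pipings by diameter estimates on
convex hulls, constructs a point for each maximal piping by induction, and
verifies the remaining inequalities at that point by a second set of
estimates. In~\cite{MPP}, the polytope is obtained, within a general theory
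for oriented matroids, as a section of the graph associahedron of the line
graph of the Hasse diagram. Forcey, Glew, and Tapo~\cite{FGT} apply that
method to graph multiplihedra. One facet of their polytope is $\Ass(P)$ with
right-hand sides $3^{|F|-1}$ in place of $h_F$.
\end{remark}

\begin{remark}
We thus claim no novelty for the shape of the inequalities. Exponential
right-hand sides go back to Devadoss~\cite{Dev}, and the idea of indexing
inequalities by all connected sets of edges comes from~\cite{MPP}. Our
contribution is the verification. The first half of Sack's estimates is
replaced by the one-line inequality~\eqref{eq:gap}. The second half is not
needed, because duality supplies a point for every piping. We use no
induction and no information about maximal pipings, order polytopes, or graph
associahedra.
\end{remark}

\subsection{Compactifications}\label{sec:intro-comp}
For a pipe $\tau$, let $\Ord(\tau)$ be the polytope of order-preserving maps
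$y\colon\tau\to\R$, modulo constants, with $\alpha_\tau(y)=1$. The strictly
order-preserving maps in $\Ord(P)$ form the \emph{configuration space}
$\Ord^\circ(P)$. Following~\cite{Gal}, let $\Comp(P)$ be the closure of the
image of
\[
 \rho\colon\Ord^\circ(P)\to\prod_{\tau}\Ord(\tau),\qquad
 \rho(y):=(y[\tau])_\tau,\qquad y[\tau]:=y|_\tau/\alpha_\tau(y).
\]
Given $\by=(\by[\tau])_\tau\in\Comp(P)$, the \emph{children} of a pipe $\tau$
are the maximal pipes inside $\tau$ on which $\by[\tau]$ is constant. Let
$\T(\by)$ consist of the children of $P$, their children, and so on. The
\emph{strata} of $\Comp(P)$ are the fibers of $\by\mapsto\T(\by)$.

\begin{theorem}[cf.~{\cite[Section~1.2]{Gal}}]\label{thm:comp}
There is a homeomorphism $\Ass(P)\to\Comp(P)$ that sends the relative
interior of the face labeled by $\T$ onto the stratum labeled by $\T$, for
every proper piping $\T$.
\end{theorem}

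The proof in~\cite{Gal} relies on the generalized Poincar\'e conjecture, and
the one in~\cite{MPP} on results of Gaiffi~\cite{Gai}. Ours uses neither. The
homeomorphism is given by the equation~\eqref{eq:match} below.

\subsection{Affine $\Pa$-cyclohedra}\label{sec:intro-aff}
An \emph{affine poset} $\Pa$ of order $n\geq1$ is a partial order on $\Z$,
invariant under translation by $n$, in which $i\prec i+n$ for all $i$. It is
also required to be \emph{strongly connected}: given $i$ and $j$, we have
$i\preceq j+kn$ for some $k\geq0$. Its \emph{proper pipes} are the convex
connected sets of at least two integers that are pairwise incongruent modulo
$n$. The whole of $\Pa$ is the only other pipe. Pipings are defined as
before, and must in addition be invariant under translation by $n$. The
complex $\Kc_\Cyc(\Pa)$ has a vertex for each translation class of proper
pipes and a simplex for each proper piping.

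Here $V$ denotes the $n$-dimensional space of sequences $(x_i)_{i\in\Z}$,
modulo constants, for which $\alpha_{\Pa}(x):=x_{i+n}-x_i$ does not depend on
$i$. Set $h_{\Pa}:=2^{n^2}$. We define $\Cyc(\Pa)$ and $\Comp(\Pa)$ by the
formulas for $\Ass(P)$ and $\Comp(P)$, taking one pipe from each translation
class, with $\Ord(\Pa):=\{y\in V\mid y\text{ is order-preserving, }
\alpha_{\Pa}(y)=1\}$.

\begin{theorem}[Affine $\Pa$-cyclohedron; cf.~{\cite[Section~1.3]{Gal}}]
\label{thm:aff}
The set $\Cyc(\Pa)$ is a polytope of dimension $n-1$. Its polar dual is
simplicial, with boundary complex isomorphic to $\Kc_\Cyc(\Pa)$. Moreover,
there is a homeomorphism $\Cyc(\Pa)\to\Comp(\Pa)$ matching faces with strata
as in Theorem~\ref{thm:comp}.
\end{theorem}

\section{$P$-associahedra}\label{sec:ass}

\subsection{Two lemmas on pipings}
Let $\Bc$ be the collection of nonempty sets $F\subseteq E$ that form a
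connected graph. An edge \emph{touches} $F$ if it shares a vertex with an
edge of $F$. Suppose that $x\in V$ is strictly order-preserving. We call
$F\in\Bc$ \emph{isolated at $x$} if
\[
 \ell_e(x)>\alpha_F(x)\qquad\text{for every edge $e\notin F$ touching $F$.}
\]

\begin{lemma}\label{lem:isolated}
The sets isolated at $x$ are pipes, and they form a piping.
\end{lemma}

\begin{proof}
Let $F$ be isolated, with vertex set $\tau$. Since $F$ is connected, two
coordinates of $x$ on $\tau$ differ by at most $\alpha_F(x)$. Consider a
saturated chain from some $i\in P$ up to some $j\in\tau$ that uses an edge
outside $F$. The last such edge $e$ touches $F$, so
\begin{equation}\label{eq:below}
 x_i\leq x_j-\ell_e(x)<x_j-\alpha_F(x)\leq\min\nolimits_\tau x .
\end{equation}
In particular $i\notin\tau$. Thus every saturated chain between two elements
of $\tau$ lies in $F$, which means that $\tau$ is convex and $F=E(\tau)$.
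Also by~\eqref{eq:below}, an arrow $\sigma\to\tau$ forces
$\min_\sigma x<\min_\tau x$. Hence the arrows among isolated pipes form no
cycle.

Finally, suppose that isolated sets $F$ and $F'$ share a vertex and neither
contains the other. Being connected, $F'$ has an edge $e\notin F$ touching
$F$, so $\alpha_{F'}(x)\geq\ell_e(x)>\alpha_F(x)$. By symmetry
$\alpha_F(x)>\alpha_{F'}(x)$, a contradiction.
\end{proof}

The second lemma says that the cones spanned by pipings form a simplicial
fan; compare the nested set fans of~\cite{FY,MPP}. The test function in its
proof is the one familiar from the faces of order polytopes~\cite{Sta}.

\begin{lemma}\label{lem:relation}
Suppose that $\sum_\tau c_\tau\alpha_\tau=0$, where both
$\T_+:=\{\tau\mid c_\tau>0\}$ and $\T_-:=\{\tau\mid c_\tau<0\}$ are pipings.
Then all $c_\tau$ are zero.
\end{lemma}

\begin{proof}
Otherwise, let $\tau$ be a largest pipe in $\T_+\cup\T_-$. By symmetry we may
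assume $\tau\in\T_+$, and then no member of $\T_-$ contains $\tau$.

Partition $P$ into \emph{blocks}: the maximal members of $\T_-$ and the
remaining singletons. The arrows among blocks form no cycle. Indeed, if
$B\to\{i\}\to B'$, then $B\neq B'$ by convexity, and $B\to B'$. So a shortest
cycle would contain no singleton, and would be a cycle in $\T_-$.

Number the blocks so that the numbers increase along arrows, and let $y_i$ be
the number of the block containing $i$. Then $\ell_e(y)\geq0$ for all $e$,
with equality exactly when $e$ lies within a block. Hence
$\alpha_\sigma(y)=0$ for $\sigma\in\T_-$ and $\alpha_\sigma(y)\geq0$ for
$\sigma\in\T_+$. Since $\tau$ is connected and lies in no block,
$\alpha_\tau(y)>0$. So $\sum_\sigma c_\sigma\alpha_\sigma(y)>0$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We use linear programming duality in its textbook form with strict
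complementary slackness; see~\cite{GT} or~\cite[Section~7.9]{Sch}.
\begin{itemize}
\item[(LP)] Let $R$ be a nonempty polyhedron defined by finitely many linear
inequalities $a_k(x)\geq b_k$, and let $w$ be a linear form bounded below on
$R$. Then there is a point $x\in R$ such that $w=\sum_k\lambda_ka_k$, where
$\lambda_k>0$ if $a_k(x)=b_k$, and $\lambda_k=0$ otherwise.
\end{itemize}
(Any point in the relative interior of the face minimizing $w$ will do.) Let
\[
 R:=\{x\in V\mid \alpha_F(x)\geq h_F\text{ for all }F\in\Bc\},\qquad
 \Sb(x):=\{F\in\Bc\mid\alpha_F(x)=h_F\}.
\]
The polyhedron $R$ is nonempty, since it contains a large multiple of any
strictly order-preserving map. We show that the sets $\Sb(x)$, for $x\in R$,
are exactly the pipings.

\smallskip\noindent\emph{Step 1: each $\Sb(x)$ is a piping.}
The inequalities for single edges make $x$ strictly order-preserving. If
$F\in\Sb(x)$ and $e\notin F$ touches $F$, then $F\cup\{e\}\in\Bc$, so
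\begin{equation}\label{eq:gap}
 \ell_e(x)=\alpha_{F\cup\{e\}}(x)-\alpha_F(x)\geq h_{F\cup\{e\}}-h_F
 =2^{|F|}>\alpha_F(x).
\end{equation}
Thus every $F\in\Sb(x)$ is isolated at $x$, and Lemma~\ref{lem:isolated}
applies.

\smallskip\noindent\emph{Step 2: each piping $\T$ is some $\Sb(x)$.}
The form $\sum_{\tau\in\T}\alpha_\tau$ is nonnegative on $R$. By (LP), there
are $x\in R$ and numbers $\lambda_\sigma>0$ with
\[
 \sum_{\tau\in\T}\alpha_\tau-\sum_{\sigma\in\Sb(x)}\lambda_\sigma\alpha_\sigma=0 .
\]
After collecting terms, positive coefficients occur only on $\T$ and negative
ones only on $\Sb(x)$, which is a piping by Step~1. By
Lemma~\ref{lem:relation} all coefficients vanish, so $\Sb(x)=\T$.

\smallskip\noindent\emph{Conclusion.}
The face $Q:=\{x\in R\mid\alpha_P(x)=h_P\}$ of $R$ is bounded, because $P$ is
connected and $1\leq\ell_e\leq h_P$ on $Q$. It has dimension $|P|-2$, because
$\Sb(x)=\{P\}$ for some $x$. By Step~1, an inequality not indexed by a pipe
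is strict at every point of $Q$, so it may be dropped, and $Q=\Ass(P)$. As for
any polytope, the nonempty faces of $Q$ correspond to the sets $\Sb(x)$ with
$x\in Q$, and this correspondence reverses inclusion. By Steps~1 and~2, these
sets are the $\T\cup\{P\}$ with $\T$ a proper piping. So the boundary of the
polar dual has the same face poset as the simplicial complex $\Kc_\Ass(P)$.
\qed

\section{$P$-associahedra as compactifications}\label{sec:comp}

\subsection{Boundary points}
Fix $\by\in\Comp(P)$, and write $\T:=\T(\by)$ and $\HT:=\T\cup\{P\}$. The
children of $\tau$ are the components of the graph formed by the edges
$e\in E(\tau)$ with $\ell_e(\by[\tau])=0$; these components are convex because
$\by[\tau]$ is order-preserving. So the children are disjoint proper subsets
of $\tau$, and any two members of $\HT$ are nested or disjoint. For an edge
$e$, let $\tau_e$ be the smallest member of $\HT$ containing both its ends.
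Then $\ell_e(\by[\tau_e])>0$.

\begin{lemma}\label{lem:boundary}
The set $\T$ is a proper piping, and $\by$ is determined by the points
$\by[\tau]$ with $\tau\in\HT$.
\end{lemma}

\begin{proof}
Choose $y^k\in\Ord^\circ(P)$ with $\rho(y^k)\to\by$. If $\tau\in\T$ and
$e\notin E(\tau)$ touches $\tau$, then $\tau\subsetneq\tau_e$, so
$\ell_e(\by[\tau_e])>0=\alpha_\tau(\by[\tau_e])$. Hence for large $k$ all
members of $\T$ are isolated at $y^k$, and Lemma~\ref{lem:isolated} applies.

Given any pipe $\sigma$, let $\tau$ be the smallest member of $\HT$
containing it. Then $\alpha_\sigma(\by[\tau])>0$, so by continuity
$\by[\sigma]=\by[\tau]|_\sigma/\alpha_\sigma(\by[\tau])$.
\end{proof}

For such a sequence $y^k$ and for $\tau\in\T$ with parent $\tau_+$, put
$t^k_\tau:=\alpha_\tau(y^k)/\alpha_{\tau_+}(y^k)$. Then
$t_\tau^k\to\alpha_\tau(\by[\tau_+])=0$, and telescoping gives
\begin{equation}\label{eq:factor}
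 \ell_e(y^k)=\ell_e(y^k[\tau_e])\prod_{\tau\in\T:\ e\in E(\tau)}t^k_\tau .
\end{equation}

\subsection{Matching the interiors}
The following fact is a form of Birch's theorem~\cite{Bir}. The convex
function in its proof is familiar from toric geometry~\cite{Gui}.

\begin{lemma}\label{lem:birch}
Let $s_1,\dots,s_m$ be affine functions on an affine space $H$, with linear
parts $a_1,\dots,a_m$. Suppose that $Q:=\{\text{all }s_i\geq0\}$ is bounded
and $Q^\circ:=\{\text{all }s_i>0\}$ is nonempty. Then
$x\mapsto\sum_i\log s_i(x)\,a_i$ is a bijection from $Q^\circ$ to the space of
linear forms on the direction space of $H$.
\end{lemma}

\begin{proof}
The preimages of a form $w$ are the critical points in $Q^\circ$ of the
function $\sum_i(s_i\log s_i-s_i)-w$. This function is continuous and strictly
convex on $Q$. At a point of $Q\setminus Q^\circ$, its derivative toward a
point of $Q^\circ$ is $-\infty$. So its minimum lies in $Q^\circ$ and is the
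only critical point.
\end{proof}

For a proper pipe $\sigma$, let $s_\sigma:=\alpha_\sigma-h_\sigma$. The affine
spans of $\Ass(P)$ and $\Ord(P)$ are both parallel to $\ker\alpha_P$, whose
dual is $V^*/\R\alpha_P$. Applying Lemma~\ref{lem:birch} to both polytopes, we
see that the equation
\begin{equation}\label{eq:match}
 \sum_{\sigma\text{ proper}}\log s_\sigma(x)\,\alpha_\sigma
 \equiv\sum_{e\in E}\log\ell_e(y)\,\ell_e \pmod{\R\alpha_P}
\end{equation}
defines a bijection between the points $x$ in the relative interior of
$\Ass(P)$ and the points $y\in\Ord^\circ(P)$.

\begin{example}
If the Hasse diagram is a tree, the forms $\ell_e$ are a basis of $V^*$.
Then~\eqref{eq:match} says that the lengths $\ell_e(y)$ are proportional to
the products of $s_\sigma(x)$ over the proper pipes $\sigma$ containing $e$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:comp}}
Let $Z\subseteq\Ass(P)\times\Comp(P)$ be the closure of the set of pairs
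$(x,\rho(y))$ satisfying~\eqref{eq:match}. It is compact and its two
projections have dense image, so both are surjective. We show that $Z$
respects the labels of faces and strata, and that both projections are
injective. Then they are homeomorphisms, and $Z$ is the graph of the required
map.

\smallskip\noindent\emph{Step 1: the labels agree.}
Let $(x,\by)\in Z$ be the limit of pairs $(x^k,\rho(y^k))$
satisfying~\eqref{eq:match}. Let $\Sb$ be the proper piping labeling the
smallest face containing $x$, and let $\T:=\T(\by)$.
Substituting~\eqref{eq:factor} into~\eqref{eq:match} gives, modulo
$\R\alpha_P$,
\[
 \sum_{\sigma\in\Sb}\log s_\sigma(x^k)\,\alpha_\sigma
 -\sum_{\tau\in\T}\log t^k_\tau\,\alpha_\tau
 \equiv
 \sum_{e}\log\ell_e(y^k[\tau_e])\,\ell_e
 -\sum_{\sigma\notin\Sb\cup\{P\}}\log s_\sigma(x^k)\,\alpha_\sigma .
\]
The right-hand side converges. Write the left-hand side as
$\sum_{\tau\in\Sb\cup\T}c^k_\tau\alpha_\tau$. Then $c^k_\tau\to+\infty$ on
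$\T\setminus\Sb$ and $c^k_\tau\to-\infty$ on $\Sb\setminus\T$. If
$\Sb\neq\T$, a limit point of $c^k/\|c^k\|$ gives a nontrivial linear relation
among the $\alpha_\tau$, with positive coefficients only on $\T\cup\{P\}$ and
negative ones only on $\Sb\cup\{P\}$. This contradicts
Lemma~\ref{lem:relation}. So $\Sb=\T$, and in the limit we obtain
\begin{equation}\label{eq:limit}
 \sum_{\sigma\notin\HT}\log s_\sigma(x)\,\alpha_\sigma
 \equiv\sum_e\log\ell_e(\by[\tau_e])\,\ell_e
 \quad\text{modulo}\quad U:=\operatorname{span}\{\alpha_\tau\mid\tau\in\HT\}.
\end{equation}

\smallskip\noindent\emph{Step 2: $\by$ determines $x$.}
Let $(x,\by),(x',\by)\in Z$. By Step~1, the forms in $U$ vanish at $x-x'$.
Subtract the two instances of~\eqref{eq:limit} and evaluate at $x-x'$:
\[
 \sum_{\sigma\notin\HT}\bigl(\log s_\sigma(x)-\log s_\sigma(x')\bigr)
 \bigl(s_\sigma(x)-s_\sigma(x')\bigr)=0 .
\]
Every term is nonnegative, hence zero. So $\alpha_\sigma(x)=\alpha_\sigma(x')$
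for all pipes $\sigma$. Since each edge is a pipe, $x=x'$.

\smallskip\noindent\emph{Step 3: $x$ determines $\by$.}
Let $(x,\by),(x,\by')\in Z$. By Step~1 we have $\T(\by)=\T(\by')$, and
by~\eqref{eq:limit} there are numbers $c_\sigma$ with
\begin{equation}\label{eq:diff}
 \sum_e d_e\ell_e=\sum_{\sigma\in\HT}c_\sigma\alpha_\sigma,
 \qquad\text{where}\quad
 d_e:=\log\ell_e(\by[\tau_e])-\log\ell_e(\by'[\tau_e]).
\end{equation}
We claim that $\by[\tau]=\by'[\tau]$ and $c_\tau=0$ for all $\tau\in\HT$. By
Lemma~\ref{lem:boundary}, this gives $\by=\by'$.

Fix $\tau\in\HT$, and assume the claim for the members of $\HT$ strictly
containing $\tau$. Let $z$ be a function on $\tau$ that is constant on each
child of $\tau$, extended by zero to $P$. Then $\ell_e(z)=0$ unless
$\tau_e\supseteq\tau$, and for $\sigma\in\HT$ we have $\alpha_\sigma(z)=0$
unless $\sigma\supseteq\tau$. If the inclusion is strict, then $d_e=0$,
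respectively $c_\sigma=0$, by assumption. So evaluating~\eqref{eq:diff} at
$z$ gives
\[
 \sum_{e:\ \tau_e=\tau}d_e\,\ell_e(z)=c_\tau\,\alpha_\tau(z).
\]
Take $z=\by[\tau]-\by'[\tau]$, using any representatives. The right-hand side
is zero, and each $d_e$ on the left has the same sign as $\ell_e(z)$. Hence
$\ell_e(z)=0$ for all $e\in E(\tau)$, that is, $\by[\tau]=\by'[\tau]$. The
$d_e$ on the left therefore vanish, and taking $z=\by[\tau]$ gives $c_\tau=0$.
\qed

\section{Affine $\Pa$-cyclohedra}\label{sec:aff}

Let $\Pa$ be an affine poset of order $n$. By strong connectivity, each
interval of $\Pa$ contains only finitely many elements of each residue class.
So every relation refines to a saturated chain, and the Hasse diagram is
connected. Each residue class is a chain, so an element is covered by at most
one element of each class. Hence there are finitely many edges up to
translation.

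Let $\Bc$ now be the collection of nonempty connected edge sets whose vertices
are pairwise incongruent modulo $n$. It too is finite up to translation. All
sums over edges or pipes below are taken over translation classes.

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
We go through the preceding arguments and make the necessary changes.

\smallskip\noindent\emph{The two lemmas.}
The proof of Lemma~\ref{lem:isolated} applies verbatim. In the proof of
Lemma~\ref{lem:relation}, the choice of $\tau$ ensures that $\Pa\notin\T_-$,
and the arrows among blocks form no cycle for the same reason as before. It
remains to find $y\in V$ with $\alpha_{\Pa}(y)>0$ that is constant on blocks
and strictly increasing along arrows.

Let $D(i)$ be the union of the blocks from which the block of $i$ can be
reached along zero or more arrows. This is an order ideal of $\Pa$. It
contains $i$, and by acyclicity it does not contain $i+n$. By strong
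connectivity, it therefore has a largest element in each residue class. Let
$y_i$ be the sum of these $n$ integers. From $D(i+n)=D(i)+n$ we get
$y_{i+n}=y_i+n^2$. An arrow from the block of $i$ to that of $j$ gives
$D(i)\subsetneq D(j)$, and so $y_i<y_j$, as required. When all blocks are
singletons, this construction gives a strictly order-preserving $y\in V$.

\smallskip\noindent\emph{The polytope.}
Define $R$ by the inequalities $\alpha_F\geq h_F$ for $F\in\Bc$ together with
$\alpha_{\Pa}\geq h_{\Pa}$, and include $\Pa$ in $\Sb(x)$ when the last one is
an equality. A large multiple of the point just constructed lies in $R$. Every
edge either belongs to $\Bc$ or has the form $(i,i+n)$, so all points of $R$
are strictly order-preserving.

Step~1 of Section~\ref{sec:proof} has one new case, namely
$F\cup\{e\}\notin\Bc$. Then $F\cup\{e\}$ has two distinct congruent vertices,
and since $|F|\leq\binom n2$,
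\[
 \alpha_F(x)+\ell_e(x)\geq\alpha_{\Pa}(x)\geq2^{n^2}>2h_F=2\alpha_F(x).
\]
So $F$ is again isolated. The set $\Sb(x)$ is translation invariant, and hence
is a piping. Step~2 is unchanged. The face of $R$ on which
$\alpha_{\Pa}=h_{\Pa}$ is bounded, since $i\preceq j+kn$ gives
$x_i-x_j\leq kh_{\Pa}$ there. The conclusion follows as before, with
$\dim V-1=n-1$.

\smallskip\noindent\emph{The compactification.}
Replace $P$ by $\Pa$ in Section~\ref{sec:comp}. As
$\alpha_{\Pa}(\by[\Pa])=1$, a set on which $\by[\Pa]$ is constant has no two
congruent elements. So the children of $\Pa$ are proper pipes, and $\T(\by)$
is translation invariant. In Step~2, an edge $(i,i+n)$ is not a pipe, but its
form is $\alpha_{\Pa}$, which vanishes at $x-x'$. In Step~3, for a proper pipe
$\tau$, we extend $z$ periodically to the translates of $\tau$ and by zero
elsewhere; for $\tau=\Pa$, both choices of $z$ already lie in $V$. Nothing
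else changes.
\end{proof}

\begin{thebibliography}{MPP25}

\bibitem[Bir63]{Bir}
M.~W. Birch.
Maximum likelihood in three-way contingency tables.
\emph{J. Roy. Statist. Soc. Ser. B}, 25:220--233, 1963.

\bibitem[CD06]{CD}
M.~P. Carr and S.~L. Devadoss.
Coxeter complexes and graph-associahedra.
\emph{Topology Appl.}, 153(12):2155--2168, 2006.

\bibitem[Dev09]{Dev}
S.~L. Devadoss.
A realization of graph associahedra.
\emph{Discrete Math.}, 309(1):271--276, 2009.

\bibitem[FGT26]{FGT}
S.~Forcey, R.~Glew, and C.~Tapo.
Acyclic poset multiplihedra and their quotients.
arXiv:2607.18651, 2026.

\bibitem[FY04]{FY}
E.~M. Feichtner and S.~Yuzvinsky.
Chow rings of toric varieties defined by atomic lattices.
\emph{Invent. Math.}, 155(3):515--536, 2004.

\bibitem[Gai03]{Gai}
G.~Gaiffi.
Models for real subspace arrangements and stratified manifolds.
\emph{Int. Math. Res. Not.}, (12):627--656, 2003.

\bibitem[Gal24]{Gal}
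P.~Galashin.
$P$-associahedra.
\emph{Selecta Math. (N.S.)}, 30, 2024. arXiv:2110.07257.

\bibitem[GT56]{GT}
A.~J. Goldman and A.~W. Tucker.
Theory of linear programming.
In \emph{Linear Inequalities and Related Systems}, Ann. of Math. Studies~38,
pages 53--97. Princeton University Press, 1956.

\bibitem[Gui94]{Gui}
V.~Guillemin.
Kaehler structures on toric varieties.
\emph{J. Differential Geom.}, 40(2):285--309, 1994.

\bibitem[MPP25]{MPP}
C.~Mantovani, A.~Padrol, and V.~Pilaud.
Facial nested complexes and acyclonestohedra.
arXiv:2509.15914, 2025.

\bibitem[Sac25]{Sack}
A.~Sack.
A realization of poset associahedra.
\emph{Comb. Theory}, 5(2), Paper No.~5, 2025. arXiv:2301.11449.

\bibitem[Sch86]{Sch}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[Sta86]{Sta}
R.~P. Stanley.
Two poset polytopes.
\emph{Discrete Comput. Geom.}, 1(1):9--23, 1986.

\end{thebibliography}

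\end{document}
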